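\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Discreteness of log discrepancies]{Discreteness of log discrepancies in positive characteristic, and the ACC for varying exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
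\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\divi}{div}

\begin{document}
\begin{abstract}
Kawakita and Nakamura proved in characteristic zero that the log discrepancies of log canonical triples with fixed exponents form a discrete set. We extend this to bounded pairs of any dimension in all large characteristics, and to bounded threefolds in every characteristic. We also determine exactly the sets of exponents for which the log discrepancies satisfy the ascending chain condition on bounded intervals in every dimension and index.
\end{abstract}

\maketitle

\section{Introduction}
Singularities in the minimal model program are measured by the \textit{log discrepancies} $a_E(X,\Delta,\fa)$ of divisors $E$ over a triple $(X,\Delta,\fa)$. Shokurov's ascending chain condition (ACC) conjecture for their minima, motivated by the termination of flips \cite{S04}, predicts that these numbers are strongly constrained. Kawakita \cite[Theorem 1.1]{K14} proved that on a fixed pair $(X,\Delta)$, the log discrepancies of all log canonical (lc) triples with fixed real exponents form a discrete set. Nakamura \cite{N16} showed that it is enough to fix the dimension and the Gorenstein index, and his method led to the uniform rational polytopes of Han, Liu and Shokurov \cite{HLS}.

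These results are in characteristic zero, and their proofs depend on vanishing theorems. They also require a finite set of exponents. We relax both restrictions. For earlier results on smooth varieties in positive characteristic, see \cite{I21}, \cite{Z17}.

Fix positive integers $d,n$ and a tuple $\delta=(\delta_1,\ldots,\delta_b)$ of positive real numbers with sum one. A pair $(X,\Delta)$ has \textit{type} $(n,\delta)$ if $\Delta=\sum_\iota\delta_\iota\Delta_\iota$, where $\Delta_\iota\ge0$ and $n(K_X+\Delta_\iota)$ is Cartier. It has \textit{degree at most} $m$ if it is locally described by polynomials of degree at most $m$ in $m$ variables (Definition \ref{def:degree}). Every pair has some type and finite degree. Let $\cP(m,p_0)$ be the collection of pairs of dimension $d$ and type $(n,\delta)$, over all algebraically closed fields, which
\begin{itemize}
\item either have characteristic zero,
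\item or have characteristic greater than $p_0$ and degree at most $m$.
\end{itemize}
For a collection $\cP$ of pairs and $I\subset\bR_{>0}$, set
\begin{align*}
L(\cP,I):=\{a_E(X,\Delta,\prod_j\fa_j^{r_j})\mid{}&(X,\Delta)\in\cP,\ \fa_j\subset\cO_X,\ r_j\in I,\ E\in\cD_X,\\
&\textrm{$(X,\Delta,\textstyle\prod_j\fa_j^{r_j})$ lc at $\eta_{c_X(E)}$}\}.
\end{align*}
Here $\cD_X$ is the set of divisors over $X$, and $\eta_{c_X(E)}$ is the generic point of the centre of $E$. We call a subset of $\bR$ \textit{discrete} if it meets each bounded interval in a finite set.

\begin{theorem}\label{thm:discrete}
Let $I\subset\bR_{>0}$ be a finite set.
\begin{enumerate}
\item\label{itm:large}
There is a discrete set $D$, depending only on $d,n,\delta,I$, such that for every $m$ there exists $p_0$ with $L(\cP(m,p_0),I)\subset D$.
\item\label{itm:three}
If $d\le3$, then $L(\cP(m,1),I)$ is discrete for every $m$.
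\end{enumerate}
\end{theorem}

Thus Kawakita's theorem holds on any threefold pair in any characteristic, including $2$, $3$ and $5$. For a pair of any dimension over a number field, one discrete set serves for its reductions modulo all but finitely many primes. The ideals $\fa_j$ are arbitrary: they are not assumed to have bounded degree, to lift to characteristic zero, or to admit a log resolution. The characteristic zero part of the theorem follows from \cite{HLS}, \cite{N16}, which we use as input.

\begin{theorem}\label{thm:finite}
Fix $m$ and a finite set $I\subset\bR_{>0}$. There exists $p_0$ such that
\begin{align*}
\{\mld_{\eta_Z}(X,\Delta,\prod_j\fa_j^{r_j})\mid\textrm{$(X,\Delta)\in\cP(m,p_0)$ of degree at most $m$},\ r_j\in I\}
\end{align*}
is finite, where $\fa_j$ and $Z$ are arbitrary. If $d\le3$, then one can take $p_0=1$.
\end{theorem}

The proofs follow Kawakita's plan of perturbing the exponents on a generic limit. That plan needs the ideal-adic semi-continuity of log canonicity due to Koll\'ar \cite{Kl08} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM10}, which they derived from the minimal model program and the connectedness lemma respectively. In Section \ref{sec:adic} we prove it in every characteristic by means of Wronskians. Our version needs a log resolution only of the \textit{truncated} ideals. Section \ref{sec:limit} supplies this resolution by a generic limit taken across characteristics, and Section \ref{sec:discrete} completes the proofs.

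In Section \ref{sec:ext} we let the exponents vary. Call $I\subset\bR_{>0}$ \textit{resonant} if there is a rational sum $r_1+\cdots+r_e$, repetitions allowed, in which all $r_j$ lie in the closure of $I$ and $r_1$ is an accumulation point of $I$.

\begin{theorem}\label{thm:acc}
Let $\delta=(1)$, so that $n(K_X+\Delta)$ is Cartier, and let $I\subset\bR_{>0}$.
\begin{enumerate}
\item\label{itm:acc}
If $I$ satisfies the descending chain condition (DCC) and is not resonant, then for all $d,n,m$ there exists $p_0$ such that $L(\cP(m,p_0),I)\cap[0,a]$ satisfies the ACC for every $a$.
\item\label{itm:sharp}
Otherwise this ACC fails on a single affine space, over any algebraically closed field. If $I$ satisfies the DCC and is resonant, then the log discrepancies on a suitable affine space are dense in $\bR_{\ge0}$.
\end{enumerate}
\end{theorem}

If $I$ satisfies the DCC, then $\lambda I$ is non-resonant for all but countably many $\lambda>0$. The closest earlier statement is \cite[Proposition 5.5]{K14}, on minimal log discrepancies of one ideal on a fixed pair, and our argument develops its proof. Section \ref{sec:ext} also removes the degree bound for local complete intersections (lci).

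\begin{theorem}\label{thm:lci}
Fix $d$ and a finite set $I\subset\bR_{>0}$. There exists $p_0$ such that $L(\cP,I)$ is discrete, where $\cP$ consists of the pairs $(X,0)$ with $X$ a normal lci variety of dimension $d$ in characteristic zero or greater than $p_0$.
\end{theorem}

Two stronger statements are not proved here. For $d\ge4$ in a prescribed positive characteristic, we obtain discreteness only by assuming resolution of singularities (Remark \ref{rmk:resolution}). For resonant $I$, we do not decide the ACC for \textit{minimal} log discrepancies.

\section{Log discrepancies}\label{sec:ld}
Varieties are defined over an algebraically closed field $k$ of any characteristic. In a \textit{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\bR$-divisor and $K_X+\Delta$ is $\bR$-Cartier. A \textit{triple} carries in addition a formal product $\fa^r=\prod_{j=1}^e\fa_j^{r_j}$ of non-zero ideals. For a prime divisor $E$ on a normal variety $Y$ with a proper birational morphism $\varphi\colon Y\to X$, put
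\begin{align*}
a_E(X,\Delta,\fa^r)=1+\ord_E(K_Y-\varphi^*(K_X+\Delta))-\sum_jr_j\ord_E\fa_j.
\end{align*}
Let $Z\subsetneq X$ be a closed subvariety. The triple is \textit{lc at} $\eta_Z$ if $a_E\ge0$ for all $E$ with centre $Z$. Then $\mld_{\eta_Z}$ is the infimum of these $a_E$, and otherwise it is $-\infty$. No resolution enters these definitions. When a log resolution $Y$ does exist, the triple is lc at a closed point $x$ if and only if $a_E\ge0$ for every prime divisor $E$ on $Y$ meeting the fibre over $x$.

We shall use a description by Jacobians, in the spirit of Temkin's K\"ahler seminorm \cite{T16}. Suppose that $n(K_X+\Delta)$ is generated by a rational $n$-canonical form $\omega$, so that $\divi\omega=-n\Delta$. For a separating transcendence basis $y=(y_1,\ldots,y_d)$ of $k(X)$ and a real valuation $u$ of $k(X)$, set
\begin{align*}
J(y):=(dy_1\wedge\cdots\wedge dy_d)^{\otimes n}/\omega\in k(X),\qquad\lambda_u(y):=\sum_iu(y_i)-\frac1nu(J(y)).
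\end{align*}
The form $\bigwedge_i(dy_i/y_i)$ has at most a simple pole along any divisor $E$. Hence
\begin{align}\label{eqn:jacobian}
\lambda_{\ord_E}(y)\le a_E(X,\Delta).
\end{align}
Equality holds when $y$ is a system of local coordinates at a general closed point of $E$ with $E=(y_1=0)$.

\begin{definition}\label{def:degree}
A pair of type $(n,\delta)$ has \textit{degree at most} $m$ if it is covered by affine open sets with the following properties. Each is a closed subvariety of $\bA^m$ whose ideal is generated in degree at most $m$. On it, each $n(K_X+\Delta_\iota)$ is generated by a form
\begin{align*}
\omega_\iota=(P_\iota/Q_\iota)(dt_1\wedge\cdots\wedge dt_d)^{\otimes n},
\end{align*}
where $P_\iota,Q_\iota$ are polynomials of degree at most $m$ in the coordinates $t_1,\ldots,t_m$.
\end{definition}

A \textit{parameter} is a point $\theta'=(\delta',s)\in\bR_{>0}^b\times\bR_{\ge0}^e$ with $\sum_\iota\delta'_\iota=1$. Once the $\Delta_\iota$ and $\fa_j$ are given, we write
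\begin{align*}
a_E(\theta'):=a_E(X,\sum_\iota\delta'_\iota\Delta_\iota,\fa^s).
\end{align*}
This is a linear function of $\theta'$ with coefficients in $n^{-1}\bZ$. We say that the triple is \textit{lc for} $\theta'$ at a point if $(X,\sum_\iota\delta'_\iota\Delta_\iota,\fa^s)$ is lc there. Let $V(\theta)$ denote the smallest rational affine subspace containing $\theta$.

The next lemma reduces our problems to closed points without using the openness of the lc locus.

\begin{lemma}\label{lem:closed}
Let $E\in\cD_X$ have centre $Z$, and let $(X,\Delta,\fa^r)$ be lc at $\eta_Z$. After an extension of the ground field, there is a divisor $F$ whose centre is a closed point $x$, such that
\begin{align*}
a_F(X,\Delta_\iota)=a_E(X,\Delta_\iota)+d-1,\qquad\ord_F\fa_j=\ord_E\fa_j,
\end{align*}
and such that $\mld_x$ of the extended triple is at least $\mld_{\eta_Z}(X,\Delta,\fa^r)$.
\end{lemma}

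\begin{proof}
Let $E$ lie on $Y$, and let $k'$ be an algebraic closure of $k(E)$. The tautological $k'$-point of $E$ is a closed point of $Y_{k'}$ over the generic point of $E$. Both $Y_{k'}$ and $E_{k'}$ are smooth there. Its blow-up gives a divisor $F$ satisfying the two equalities, and its image $x\in X_{k'}$ lies over $\eta_Z$.

Let $G$ be a divisor over $X_{k'}$ with centre $x$. The restriction of $\ord_G$ to $k(X)$ has centre $Z$. By Abhyankar's inequality for the extension $k'(X)/k(X)$, its residue field has transcendence degree at least $d-1$ over $k$. It is therefore $c\ord_{G_0}$ for some $G_0\in\cD_X$ and an integer $c\ge1$. Apply (\ref{eqn:jacobian}) to $G$, using local coordinates at a general point of $G_0$. This gives $a_G(X_{k'},\Delta_\iota)\ge c\,a_{G_0}(X,\Delta_\iota)$ for each $\iota$. Hence $a_G(X_{k'},\Delta,\fa^r)\ge c\,a_{G_0}(X,\Delta,\fa^r)\ge\mld_{\eta_Z}(X,\Delta,\fa^r)$.
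\end{proof}

We collect the results needed from characteristic zero. The references state them for divisors. The versions for ideals follow on replacing $\fa_j^{r_j}$ with $r_j/N$ times the sum of $N$ general members of $\fa_j$, for a fixed $N>r_j$.

\begin{theorem}\label{thm:zero}
Fix $d,n$ and $\theta=(\delta,r)$ with all $r_j>0$. There exist $\varepsilon>0$ and a rational polytope $P_0\subset V(\theta)$ of parameters with positive coordinates, which is a neighbourhood of $\theta$ in $V(\theta)$, such that the following hold at every closed point $x$ of a triple of dimension $d$ and type $(n,\delta)$ in characteristic zero.
\begin{enumerate}
\item\label{itm:polytope}
\textup{(\cite[Theorem 1.6]{N16}, \cite[Theorem 5.6]{HLS})} If the triple is lc for $\theta$, then it is lc for all $\theta'\in P_0$.
\item\label{itm:hmx}
\textup{(\cite[Theorem 1.1]{HMX14})} If it is lc for $(\delta,(1-\varepsilon)r)$, then it is lc for $\theta$.
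\item\label{itm:sum}
\textup{(\cite[Theorem 18.22]{Kl92})} If it is lc for $\theta$ and all $\fa_j$ vanish at $x$, then $\sum_jr_j\le d$.
\end{enumerate}
\end{theorem}

\section{Ideal-adic semi-continuity}\label{sec:adic}
In this section the characteristic is arbitrary. Let $x$ be a closed point of a pair $(X,\Delta)$ such that $n(K_X+\Delta)$ is generated by $\omega$, and let $R=\cO_{X,x}$ with maximal ideal $\fm$.

\begin{theorem}\label{thm:adic}
Let $\fa_j\subset R$ be non-zero ideals, $\fb_j=\fa_j+\fm^l$ and $s_j>0$. Suppose that $(X,\Delta,\fb^s)$ is lc at $x$ and has a log resolution. Suppose that a divisor $E$ with centre $x$ satisfies
\begin{align*}
a_E(X,\Delta,\fb^s)=0,\qquad\ord_E\fb_j<l\ord_E\fm\quad\textrm{for all $j$}.
\end{align*}
Then $(X,\Delta,\fa^s)$ is lc at $x$.
\end{theorem}

We deduce this from a way of adding two valuations. In characteristic zero, Xu and Zhuang \cite{XZ21} obtain such an addition from the summation formula for multiplier ideals. We use their filtration, but control it by Wronskians.

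\begin{proposition}\label{prp:sum}
Let $E,F$ be divisors with centre $x$, let $q$ be a positive integer, and set $\alpha=q\,a_E(X,\Delta)+a_F(X,\Delta)$. Let $\cA$ be a finite set of non-zero ideals of $R$, let $\cY$ be a finite set of separating transcendence bases of $k(X)$, and let $\varepsilon>0$. Then there is a positive multiple $u$ of a divisorial valuation with centre $x$ such that
\begin{align*}
u(\fa)\ge q\ord_E\fa+\ord_F\fa\quad(\fa\in\cA),\qquad\lambda_u(y)\le\alpha+\varepsilon\quad(y\in\cY).
\end{align*}
\end{proposition}

Put $\mu(f)=q\ord_Ef+\ord_Ff$. For an integer $N$, let $\fc_N$ be the set of finite sums of elements $f\in R$ with $\mu(f)\ge N$. These are ideals with $\fc_N\fc_{N'}\subset\fc_{N+N'}$, and $\fm^N\subset\fc_N\subset\fm$ for $N\ge1$. For $0\ne f\in R$, define
\begin{align*}
\nu(f):=\max\{N\mid f\in\fc_N\},\qquad\bar\nu(f):=\lim_{t\to\infty}\nu(f^t)/t=\sup_t\nu(f^t)/t.
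\end{align*}
Since $R$ is analytically irreducible, Izumi's theorem \cite{R89} gives a constant $C$ with $\ord_F\le C\ord_E$ on $R$. Hence $\nu\le\bar\nu\le(q+C)\ord_E$, and both functions are finite.

\begin{lemma}\label{lem:wronskian}
Let $g_0,\ldots,g_d\in R$ be non-zero elements such that $y=(g_1/g_0,\ldots,g_d/g_0)$ is a separating transcendence basis. Then $B:=g_0^{n(d+1)}J(y)$ lies in $R$, and
\begin{align*}
\frac1n\bar\nu(B)\ge\sum_{i=0}^d\bar\nu(g_i)-\alpha.
\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa$ be a positive multiple of $n(d+1)$, and set $\sigma=\binom{\kappa+d}{d}$ and $M=\kappa\sigma/(d+1)$. Consider the principal parts $P=(k(X)\otimes_kk(X))/\mathfrak{i}^{\kappa+1}$, where $\mathfrak{i}$ is the diagonal ideal. This is a vector space of dimension $\sigma$ over the left factor. It is filtered by the symmetric powers of $\Omega_{k(X)/k}$ of degree at most $\kappa$, so $\det P$ is identified with $(\Omega^d_{k(X)/k})^{\otimes M}$. Define the multi-additive function
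\begin{align*}
\Wr(f_1,\ldots,f_\sigma):=\bigl((1\otimes f_1)\wedge\cdots\wedge(1\otimes f_\sigma)\bigr)/\omega^{\otimes M/n}\in k(X).
\end{align*}
For any separating transcendence basis $z$, with Hasse derivatives $D_z^{(\gamma)}$, we have
\begin{align}\label{eqn:wronskian}
\Wr(f_1,\ldots,f_\sigma)=\det(D_z^{(\gamma)}f_i)_{|\gamma|\le\kappa,\,i}\cdot J(z)^{M/n}.
\end{align}

Take for $z$ local coordinates at smooth points of $X$. Since $\Delta\ge0$ and $X$ is normal, (\ref{eqn:wronskian}) shows that $\Wr(R,\ldots,R)\subset R$. Next take local coordinates at a general point of a divisor $G=(z_1=0)$ over $X$. We have $\ord_GD_z^{(\gamma)}f\ge\ord_Gf-\gamma_1$, $\sum_\gamma\gamma_1=M$ and $\ord_GJ(z)=n(1-a_G(X,\Delta))$. Hence
\begin{align*}
\ord_G\Wr(f_1,\ldots,f_\sigma)\ge\sum_i\ord_Gf_i-M\,a_G(X,\Delta).
\end{align*}
The cases $G=E,F$ give $\mu(\Wr(f_1,\ldots,f_\sigma))\ge\sum_i\mu(f_i)-M\alpha$. Writing each $f_i\in R$ as a sum of elements with $\mu\ge\nu(f_i)$, we obtain
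\begin{align}\label{eqn:nu}
\nu(\Wr(f_1,\ldots,f_\sigma))\ge\sum_i\nu(f_i)-M\alpha.
\end{align}

Now let the $f_i$ be the monomials of degree $\kappa$ in $g_0,\ldots,g_d$, that is, the elements $g_0^\kappa y^\gamma$ with $|\gamma|\le\kappa$. Multiplication by $1\otimes g$ on $P$ has determinant $g^\sigma$, and the matrix $(D_y^{(\gamma)}y^{\gamma'})$ is unitriangular. So the Wronskian of these monomials is $\pm g_0^{\kappa\sigma}J(y)^{M/n}=\pm B^{M/n}$. In particular $B\in R$ by normality.

Given $\eta>0$, choose $C_\eta$ such that $\nu(g_i^t)\ge t(\bar\nu(g_i)-\eta)-C_\eta$ for all $i$ and all $t\ge0$. The exponents of each $g_i$ in our monomials add up to $M$. Thus (\ref{eqn:nu}) yields
\begin{align*}
\frac Mn\bar\nu(B)\ge M\sum_{i=0}^d(\bar\nu(g_i)-\eta)-\sigma(d+1)C_\eta-M\alpha.
\end{align*}
Divide by $M$, let $\kappa\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prp:sum}}]
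Let $N$ run through the factorials. Let $U_N$ be the finite set of Rees valuations of $\fc_N$, normalised by $u(\fc_N)=N$. They are multiples of divisorial valuations with centre $x$. By Rees's valuation theorem \cite[Chapter 10]{HS06},
\begin{align*}
\nu_N(f):=\min_{u\in U_N}u(f)=N\lim_{t\to\infty}\frac1t\max\{j\mid f^t\in\fc_N^j\}.
\end{align*}
We have $\nu_N\le\bar\nu$ because $\fc_N^j\subset\fc_{Nj}$. If $f^t\in\fc_j$ and $j$ divides $N$, then $f^{tN/j}\in\fc_N$ and so $\nu_N(f)\ge j/t$. Hence $\nu_N(f)\to\bar\nu(f)$. The case $t=1$ also shows that for large $N$, every $u\in U_N$ satisfies the required inequalities for $\fa\in\cA$.

For each $y\in\cY$, choose $g_0,\ldots,g_d$ and $B$ as in Lemma \ref{lem:wronskian}. List all these elements as $h_1,\ldots,h_\rho$. The functions
\begin{align*}
\Lambda_N(\beta):=\min_{u\in U_N}\sum_i\beta_iu(h_i)
\end{align*}
on $\bR_{>0}^\rho$ are concave and homogeneous. At an integral point $\beta$ they converge to $\bar\nu(h^\beta)$. They therefore converge at rational points, and hence everywhere, to a concave homogeneous function $\Lambda$ \cite[Theorem 10.8]{Ro70}.

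Fix a point $\beta$ at which $\Lambda$ is differentiable, and let $\xi$ be the gradient there. Choose $u_N\in U_N$ attaining $\Lambda_N(\beta)$. The vector $(u_N(h_i))_i$ is a supergradient of $\Lambda_N$ at $\beta$, so it converges to $\xi$ \cite[Theorem 24.5]{Ro70}. Moreover, uniformly for $c$ in a bounded set,
\begin{align}\label{eqn:expansion}
\Lambda(\tau\beta+c)=\tau\Lambda(\beta)+\xi\cdot c+o(1)\qquad(\tau\to\infty).
\end{align}

Fix $y\in\cY$, and let $\mathbf{e}(g_i)$ and $\mathbf{e}(B)$ be the basis vectors of $\bR^\rho$ corresponding to its elements $g_i$ and $B$. Put $\gamma=\lceil\tau\beta\rceil$. Lemma \ref{lem:wronskian}, applied to $h^\gamma g_0,\ldots,h^\gamma g_d$, reads
\begin{align*}
(d+1)\Lambda\Bigl(\gamma+\frac{\mathbf{e}(B)}{n(d+1)}\Bigr)\ge\sum_{i=0}^d\Lambda(\gamma+\mathbf{e}(g_i))-\alpha.
\end{align*}
By (\ref{eqn:expansion}), letting $\tau\to\infty$ gives $\sum_i\xi\cdot\mathbf{e}(g_i)-n^{-1}\xi\cdot\mathbf{e}(B)\le\alpha$. The left-hand side is the limit of
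\begin{align*}
\sum_{i=0}^du_N(g_i)-\frac1nu_N(B)=\lambda_{u_N}(y).
\end{align*}
So $u=u_N$ has the required properties for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:adic}}]
Cover the fibre over $x$ of the log resolution by finitely many coordinate charts centred at closed points of the fibre. We choose them so that, in the coordinates $y$ of a chart, $J(y)$ and generators of the pull-backs of the $\fb_j$ are units times Laurent monomials. Let $\cY$ be the set of these coordinate systems. A valuation $u$ with centre $x$ has its centre in one of the charts. For that chart,
\begin{align}\label{eqn:chart}
\lambda_u(y)-\sum_js_ju(\fb_j)=\sum_iu(y_i)\,a_{(y_i=0)}(X,\Delta,\fb^s)\ge0.
\end{align}

Let $F$ be any divisor with centre $x$, and let $\varepsilon>0$. Set $A=a_F(X,\Delta)+\varepsilon$, and choose $q$ with $qs_j>A$ for all $j$. Take $u$ as in Proposition \ref{prp:sum}, with $\cA$ consisting of $\fm$ and all $\fa_j,\fb_j$. Since $a_E(X,\Delta)=\sum_js_j\ord_E\fb_j$, inequality (\ref{eqn:chart}) gives
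\begin{align}\label{eqn:excess}
\sum_js_j\bigl(u(\fb_j)-q\ord_E\fb_j\bigr)\le A.
\end{align}
Every summand is non-negative. Hence
\begin{align*}
u(\fb_j)<q(\ord_E\fb_j+1)\le ql\ord_E\fm\le u(\fm^l),
\end{align*}
and so $u(\fb_j)=u(\fa_j)$. Similarly $\ord_E\fb_j=\ord_E\fa_j$. It follows that $u(\fb_j)-q\ord_E\fb_j\ge\ord_F\fa_j$. Now (\ref{eqn:excess}) says that $a_F(X,\Delta,\fa^s)\ge-\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Generic limits}\label{sec:limit}
We use the ultraproduct construction of de Fernex and Musta\c{t}\u{a} \cite{dFM09} (see also \cite{dFEM11}), allowing the ground field to vary. Fix a non-principal ultrafilter on $\bN$. The words \textit{almost all}, and limits of sequences, refer to it.

Let $(X_i,\Delta_i)$ be pairs over fields $k_i$, of dimension $d$, type $(n,\delta)$ and degree at most $m$. Let $x_i\in X_i$ be closed points with maximal ideals $\fm_i$, and let $\fa_{i1},\ldots,\fa_{ie}$ be ideals on $X_i$. We may assume that $X_i\subset\bA^m$ is as in Definition \ref{def:degree} and that $x_i$ is the origin. The ultraproduct $K$ of the $k_i$ is algebraically closed. Throughout this section we assume that
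\begin{align}\label{eqn:assumption}
\textrm{$K$ has characteristic zero, or $d\le3$.}
\end{align}
The first case occurs when the characteristics of the $k_i$ are zero or tend to infinity. Under (\ref{eqn:assumption}), log resolutions exist on varieties of dimension $d$ over $K$ and on the spectra of their completed normal local rings. See \cite{T08} for characteristic zero and \cite{CJS20}, \cite{CP08}, \cite{CP19} for $d\le3$.

Ultraproducts of the coefficients of the defining polynomials give a scheme $X\subset\bA^m_K$ through the origin $x$, together with forms $\omega_\iota$. Any finite amount of data over $K$ is defined over a finitely generated subring $S\subset K$. The inclusion $S\subset K$ is induced by homomorphisms $S\to k_i$ for almost all $i$. The resulting points of $\Spec S$ lie in any prescribed dense open subset for almost all $i$, and the fibres over them recover $X_i$ and its forms. By the constructibility of the properties of geometric fibres, $X$ is a normal variety of dimension $d$, the $\omega_\iota$ are non-zero rational forms, and the divisors $\Delta_\iota:=-n^{-1}\divi\omega_\iota$ are effective.

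Let $\fm$ be the maximal ideal of $x$. The ring $\cO_{X,x}/\fm^l$ is the ultraproduct of the rings $\cO_{X_i,x_i}/\fm_i^l$. So the ideals $\fa_{ij}+\fm_i^l$ define an ideal $\fa_j(l)\supset\fm^l$. These are compatible as $l$ varies. They define an ideal $\fa_j$ on $W=\Spec\widehat\cO_{X,x}$ with $\fa_j+\fm^l\cO_W=\fa_j(l)\cO_W$. We call the triples formed with $\fa_j(l)$ on $X$, or with $\fa_{ij}+\fm_i^l$ on $X_i$, the $l$-\textit{truncated} triples.

\begin{lemma}\label{lem:spread}
Fix $l$ and a divisor $E$ over $X$ with centre $x$. The following hold for almost all $i$.
\begin{enumerate}
\item
The $l$-truncated triple on $X_i$ has a log resolution. It is lc at $x_i$ for exactly the same parameters as the $l$-truncated triple on $X$ is at $x$.
\item
There is a divisor $E_i$ with centre $x_i$ such that $a_{E_i}(X_i,\Delta_{i\iota})=a_E(X,\Delta_\iota)$ and $\ord_{E_i}(\fa_{ij}+\fm_i^l)=\ord_E\fa_j(l)$ for all $\iota,j$.
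\end{enumerate}
\end{lemma}

\begin{proof}
Take a log resolution of $X$, $\fm$ and all the $\Delta_\iota$ and $\fa_j(l)$, on which $E$ appears. Define it, and each stratum of its simple normal crossing divisor, over a ring $S$ as above. Over a dense open subset of $\Spec S$, the fibres are log resolutions with the same multiplicities and the same incidences with the fibre over the origin.
\end{proof}

\begin{proposition}\label{prp:limit}
Suppose that $(X_i,\Delta_i,\prod_j\fa_{ij}^{r_{ij}})$ is lc at $x_i$, and that $r_{ij}\to r_j\in\bR_{>0}$. Set $\theta=(\delta,r)$. Then there is a rational polytope $P$, a neighbourhood of $\theta$ in $V(\theta)$, such that for almost all $i$ the triple on $X_i$ is lc at $x_i$ for every $\theta'\in P$. If $K$ has characteristic zero, then one can take the polytope $P_0$ of Theorem \textup{\ref{thm:zero}}.
\end{proposition}

\begin{proof}
Log canonicity is a closed condition on the parameter. So by Lemma \ref{lem:spread}, every truncated triple on $X$ is lc at $x$ for $\theta$. In particular $\fa_j\ne0$, since otherwise $\fa_j(l)=\fm^l$ for all $l$.

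Divisors over $W$ centred at the closed point correspond to divisors over $X$ centred at $x$, with the same log discrepancies for each $\Delta_\iota$. Indeed, both are obtained from a resolution of $X$ by successively blowing up centres in the fibre over $x$. For such a divisor $G$, the number $\ord_G\fa_j(l)$ is at most $\ord_G\fa_j$, with equality for large $l$. Hence the triple on $W$ is lc for a parameter if and only if all the truncated triples on $X$ are. In particular it is lc for $\theta$.

Take a log resolution of $W$, $\fm$ and all the $\Delta_\iota$ and $\fa_j$. The triple on $W$ is lc for $\theta'$ if and only if $a_G(\theta')\ge0$ for the finitely many components $G$ of the simple normal crossing divisor. Each $a_G$ is a rational linear function, so it is either positive at $\theta$ or identically zero on $V(\theta)$. Thus the triple on $W$ is lc on some rational polytope $P$ which is a neighbourhood of $\theta$ in $V(\theta)$ and whose points have positive coordinates. If $K$ has characteristic zero, then Theorem \ref{thm:zero}(\ref{itm:polytope}), applied to the truncated triples, allows us to take $P=P_0$.

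By convexity it remains to treat a vertex $\theta'=(\delta',s)$ of $P$. Its boundary $\sum_\iota\delta'_\iota\Delta_\iota$ is rational. Let $c\ge0$ be the minimum of $a_G(\theta')/\ord_G\fm$ over the components $G$ of the closed fibre, and let $E$ attain it. The triple $(W,\sum_\iota\delta'_\iota\Delta_\iota,\fa^s\fm^c)$ is lc, and $E$ has log discrepancy zero. Choose $l\ge2$ with $\ord_E\fa_j<l\ord_E\fm$ for all $j$. Then its $l$-truncation is lc at $x$, and $E$ still has log discrepancy zero.

Apply Lemma \ref{lem:spread} with the maximal ideal added to the list of ideals. For almost all $i$, the triple
\begin{align*}
(X_i,\sum_\iota\delta'_\iota\Delta_{i\iota},\prod_j\fa_{ij}^{s_j}\cdot\fm_i^c)
\end{align*}
and the divisor $E_i$ satisfy the hypotheses of Theorem \ref{thm:adic}, where we omit $\fm_i^c$ if $c=0$. So this triple is lc at $x_i$, and it remains so when $\fm_i^c$ is removed.
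\end{proof}

\section{Discreteness}\label{sec:discrete}
Fix $\theta=(\delta,r)$ with $r\in\bR_{>0}^e$, and let $P_0$ be as in Theorem \ref{thm:zero}.

\begin{theorem}\label{thm:perturb}
For every $m$ there exists $p_0$ with the following property. If a triple on a pair in $\cP(m,p_0)$ is lc at a closed point for $\theta$, then it is lc there for every $\theta'\in P_0$. If $d\le3$, then the same holds on $\cP(m,1)$ for a smaller rational polytope, depending on $m$, which is a neighbourhood of $\theta$ in $V(\theta)$.
\end{theorem}

\begin{proof}
There are no counterexamples in characteristic zero, by Theorem \ref{thm:zero}(\ref{itm:polytope}). If the first assertion fails, then for each $i$ there is a counterexample of degree at most $m$ in characteristic greater than $i$. The field $K$ then has characteristic zero, which contradicts Proposition \ref{prp:limit}.

If the second assertion fails, then for each $i$ there is a triple of degree at most $m$ which is lc at a closed point for $\theta$, but not for some $\theta_i\in V(\theta)$ with $|\theta_i-\theta|<1/i$. This contradicts Proposition \ref{prp:limit} as well.
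\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:discrete}}]
Write $I=\{r_1,\ldots,r_e\}$. By multiplying ideals with the same exponent and inserting trivial ideals, we need only consider the parameter $\theta=(\delta,r)$. Let $\theta_1,\ldots,\theta_t$ be the vertices of the polytope in Theorem \ref{thm:perturb}. Write $\theta=\sum_h\mu_h\theta_h$ with all $\mu_h>0$, and choose a positive integer $N$ such that all $N\theta_h/n$ are integral.

Given $E$ as in the definition of $L$, take $F$ and $x$ as in Lemma \ref{lem:closed}. Extension of the ground field preserves the type, the degree bound and the characteristic. Theorem \ref{thm:perturb} gives $a_F(\theta_h)\in N^{-1}\bZ_{\ge0}$. Therefore
\begin{align*}
a_E(\theta)=1-d+\sum_h\mu_ha_F(\theta_h)\in D:=1-d+\sum_h\frac{\mu_h}{N}\bZ_{\ge0}.
\end{align*}
The set $D$ is discrete. In case (\ref{itm:large}) it does not depend on $m$, because $P_0$ does not.
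\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:finite}}]
By Theorem \ref{thm:discrete}, the minimal log discrepancies other than $-\infty$ are attained and lie in a discrete set. It suffices to bound them from above for some $p_0$, and for $p_0=1$ when $d\le3$.

If this is impossible, then Lemma \ref{lem:closed} gives pairs of degree at most $m$ satisfying (\ref{eqn:assumption}), and closed points $x_i$, with $\mld_{x_i}(X_i,\Delta_i)>i$. But Lemma \ref{lem:spread} provides divisors $E_i$ with centre $x_i$ for which $a_{E_i}(X_i,\Delta_i)$ is constant for almost all $i$. This is a contradiction.
\end{proof}

\section{Extensions}\label{sec:ext}
We begin with the role of the characteristic.

\begin{remark}\label{rmk:resolution}
The assumption $d\le3$ was used only to obtain log resolutions on $X$ and $W$ in Section \ref{sec:limit}. Hence Theorem \ref{thm:discrete}(\ref{itm:three}) holds in any dimension in which these exist. No vanishing theorem or minimal model program in positive characteristic is needed.
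\end{remark}

Next we treat lci varieties. We use inversion of adjunction in arbitrary characteristic, due to Ishii and Reguera \cite{IR17}, in the following special case. Let $X$ be a normal lci subvariety of codimension $c$ in a smooth variety $A$, with ideal $\fp$. Let $\fa$ be an ideal on $A$ whose restriction to $X$ is non-zero. Then $(X,(\fa\cO_X)^t)$ is lc at $x$ if and only if $(A,\fp^c\fa^t)$ is. This extends to several ideals with rational exponents by clearing denominators, and to real exponents by approximation from below.

\begin{proof}[Proof of Theorem \textup{\ref{thm:lci}}]
A triple is lc at a closed point if and only if all its truncations are. An \'etale map $A\to\bA^N$ identifies the truncations, as well as the divisors centred at the point. So Theorem \ref{thm:perturb} for $\bA^N$ holds on every smooth variety of dimension $N$, with the same $p_0$ and $P_0$.

Now let $(X,\fa^r)$ be lc at a closed point $x$, with $X$ lci. Embed it locally in a smooth variety $A$ whose dimension $N$ is the embedding dimension at $x$, and lift the $\fa_j$ to $A$. Then $\fp\subset\fm^2$, and $(A,\fp^{N-d}\fa^r)$ is lc at $x$. Here we omit $\fp$ if $N=d$. The blow-up of $x$ gives $N\ge2(N-d)$, so $N\le2d$.

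Apply Theorem \ref{thm:perturb} on $A$ to the exponents $(N-d,r)$. The integer $N-d$ stays fixed under the perturbation. There are finitely many $N$, so by returning to $X$ we find one $p_0$ and one rational polytope around $r$ on which log canonicity persists. We conclude as in the proof of Theorem \ref{thm:discrete}.
\end{proof}

Finally we prove Theorem \ref{thm:acc}. From now on $\delta=(1)$, and we drop it from the parameters.

\begin{lemma}\label{lem:orders}
Let $I$ satisfy the DCC and be non-resonant, and fix $d,n,m$. There exist $C$, $p_0$ and a finite set $I_0\subset I$ with the following property. Let $(X,\Delta)\in\cP(m,p_0)$ and $r_j\in I$, and let $(X,\Delta,\fa^r)$ be lc at $\eta_{c_X(E)}$ with all $\ord_E\fa_j>0$. Then
\begin{align*}
\sum_jr_j\le C,\qquad\ord_E\fa_j\le C(a_E(X,\Delta,\fa^r)+1)\quad\textrm{whenever $r_j\notin I_0$}.
\end{align*}
\end{lemma}

\begin{proof}
The set $I$ is countable, so it is an increasing union of finite sets $I_i$. Suppose that for each $i$ there is a counterexample $(X_i,\Delta_i,\prod_j\fa_{ij}^{r_{ij}})$, $E_i$ for $C=p_0=i$ and $I_0=I_i$. Let $a_i$ be the log discrepancy of $E_i$, and take $F_i$ and $x_i$ as in Lemma \ref{lem:closed}. Either almost all $X_i$ have characteristic zero, or we are in the setting of Section \ref{sec:limit} with $K$ of characteristic zero.

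The sums $\sum_jr_{ij}$ are bounded for almost all $i$. This follows from Theorem \ref{thm:zero}(\ref{itm:sum}) in the first case. In the second, it follows from the divisors of constant log discrepancy over $(X_i,\Delta_i)$ given by Lemma \ref{lem:spread}. Since $\min I>0$, the number $e$ of ideals is constant for almost all $i$, and it is the second inequality that fails. We may thus assume that
\begin{align*}
r_{i1}\notin I_i,\qquad\ord_{F_i}\fa_{i1}>i(a_i+1).
\end{align*}
Let $r_j=\lim_ir_{ij}$. Then $r_1$ is an accumulation point of $I$, and the DCC gives $r_{ij}\le r_j$ for almost all $i$. By Theorem \ref{thm:zero}(\ref{itm:polytope}), (\ref{itm:hmx}) or Proposition \ref{prp:limit}, there is a neighbourhood $P$ of $r$ in $V(r)$ on which almost all of the triples are lc at $x_i$.

Let $T\subset\bR^e$ be the rational linear subspace parallel to $V(r)$. By Farkas' lemma, either $T$ or $T^\perp$ contains a non-negative rational vector with positive first entry. A rational vector in $T^\perp$ has rational inner product with $r$, so the second alternative would make $I$ resonant. Hence there is $t\in\bR_{\ge0}^e$ with $t_1>0$ and $r+t\in P$. For almost all $i$,
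\begin{align*}
0\le a_{F_i}(r+t)\le a_i+d-1-t_1\ord_{F_i}\fa_{i1}<a_i+d-1-t_1i(a_i+1).
\end{align*}
This is impossible for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:acc}}]
(\ref{itm:acc}) Take $C,p_0,I_0$ as in Lemma \ref{lem:orders}, and enlarge $p_0$ so that Theorem \ref{thm:discrete} applies to $I_0$. Write a log discrepancy $a_E\le a$ as $a'-a''$, where
\begin{align*}
a'=a_E(X,\Delta,\prod_{r_j\in I_0}\fa_j^{r_j}),\qquad a''=\sum_{r_j\notin I_0}r_j\ord_E\fa_j\le C^2(a+1).
\end{align*}
The number $a'$ is bounded and lies in $L(\cP(m,p_0),I_0)$, so it takes finitely many values. The number $a''$ is a sum of boundedly many elements of $I$, so it lies in a set satisfying the DCC. Hence the numbers $a_E$ satisfy the ACC.

(\ref{itm:sharp}) Suppose that $I$ contains a strictly decreasing sequence $r_i$. Take $d\ge r_1$. The blow-up of the origin has the strictly increasing log discrepancies $d-r_i$ for the lc triples $(\bA^d,\fm^{r_i})$.

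Suppose that $I$ satisfies the DCC and is resonant. By repeating a resonant sum, we may assume that $c=r_1+\cdots+r_e$ is a positive integer. The DCC lets us choose $r'_j\in I$ with $r'_j\le r_j$ and $r'_1<r_1$, such that $\varepsilon=c-\sum_jr'_j>0$ is arbitrarily small. On $\bA^{2c}$, let $\fp$ and $\fq$ be generated by the first and the last $c$ coordinates. Since $(\bA^{2c},(\fp\fq)^c)$ is lc, so is $(\bA^{2c},\prod_j(\fp\fq)^{r'_j})$. For each positive integer $q$, the monomial valuation with weight $q$ on the first $c$ coordinates and weight $1$ on the others has log discrepancy $(q+1)\varepsilon$. These numbers are dense in $\bR_{\ge0}$.
\end{proof}

\end{document}
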